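# Non-archimedean Calabi–Yau metrics on type II degenerations of Hilbert schemes of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the non-archimedean Calabi–Yau equation in closed form for type II degenerations of generalized Kummer varieties and of Hilbert schemes of points on Kummer K3 surfaces. The solution holds in every dimension, for an explicit cone of polarizations. On the essential skeleton, the potential is the Legendre transform of a cubic spline attached to an affine root system. For generalized Kummer varieties it is also a squared Wasserstein distance on a flat two-dimensional torus.

---

Gulbrandsen, Halle and Hulek [GHH] constructed degenerations of Hilbert schemes of points in order to understand how hyperkähler manifolds degenerate. For degenerations of type II the resulting dual complex is a simplex of half the complex dimension. See [GHHZ] and [BM], and [HHZ] for models of generalized Kummer varieties. According to a recently announced classification [EM], these two families are the only infinite series of hyperkähler manifolds with $b_2\ge5$.

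The next question is what the Ricci-flat metrics leave behind on this simplex. Following Kontsevich and Soibelman [KS], one replaces the Calabi–Yau equation by a Monge–Ampère equation on the Berkovich space. Boucksom, Favre and Jonsson [BFJ] proved that it has a solution, unique up to a constant. Li [Li2] proved that, for families over a punctured disc, this solution is the limit of the rescaled Ricci-flat potentials. The existence proof is variational and gives no formula.

Formulas are known for abelian varieties and their quotients [Liu], [GO], where the metrics are flat. For certain hypersurfaces and complete intersections the equation has been reduced to a real Monge–Ampère or transport problem [HJMM], [Li1]. For type II degenerations of K3 surfaces the limit is governed by a piecewise linear function on an interval [HSVZ], [Od].

We give a formula for hyperkähler manifolds of arbitrary dimension. The main issue is the exceptional divisor of the Hilbert–Chow morphism. It does not change the skeleton, but it occurs in every ample class, and it changes the solution. Our hypothesis (0.1) bounds its coefficient. We do not treat all polarizations or general K3 surfaces, and we make no claim about Gromov–Hausdorff convergence.

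### 0.1. The main results

Let $A$ be an abelian surface over $K=\mathbb C((t))$ with semi-abelian reduction of toric rank one, and let $M$ be an ample line bundle on $A$. Then $\chi(M)=ab$, where $a$ is the degree of $M$ on the elliptic part of the reduction and $b$ is its degree on the toric part. Fix $n\ge2$. We consider two cases.

* **(K)** $X$ is the generalized Kummer variety $K_n(A)$, with $L=M_X-m\delta$ and $h=n+1$.
* **(H)** The points of $A[2]$ are rational, $S$ is the Kummer K3 surface of $A$, and $X=S^{[n]}$, with $L=M_X-m\delta-\frac12\sum_{p\in A[2]}m_pC_p$ and $h=2n-2$.

Here $M_X$ is induced by $M$, the class $2\delta$ is the Hilbert–Chow divisor, and the $C_p$ are induced by the sixteen exceptional curves of $S$. The numbers $m,m_p$ are positive and rational. In case (K) all terms involving $m_p$ are omitted. We assume throughout that $L$ is ample and that

$$2m\le b,\qquad 4m_p\le b,\qquad hm+\sum_p m_p<a. \tag{0.1}$$

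Such classes exist for every $(A,M)$. If $A$ is a product of elliptic curves, every ample class on $K_n(A)$ satisfies (0.1); see Remark 1.1.

The essential skeleton of $X$ is an $n$-simplex $\Delta$. The non-archimedean Calabi–Yau metric on $L$ has a potential $\Phi\colon\Delta\to\mathbb R$, defined in (1.4).

In case (K), let $p_1,\dots,p_{n+1}$ be the barycentric coordinates of $\Delta$. Let $\Theta$ be the torus $\mathbb R^2/((n+1)\mathbb Z\oplus\mathbb Z)$ with the flat metric

$$B=\begin{pmatrix} b/(n+1)&m\\ m&a\end{pmatrix},$$

and put $z_i=(i,0)\in\Theta$. We write $\mathcal W$ for the quadratic Wasserstein distance between probability measures on $\Theta$.

**Theorem 0.1.** *In case (K), up to an additive constant,*

$$\Phi=\frac12\,\mathcal W\Big(\mathrm{Haar},\ \sum_{i=1}^{n+1}p_i\,\delta_{z_i}\Big)^2+\frac{b}{2(n+1)}\sum_{i=1}^{n+1} i(n+1-i)\,p_i .$$

This follows from a formula that covers both cases. In case (K) let $V=\{\lambda\in\mathbb R^{n+1}:\sum\lambda_i=0\}$ and $\mathcal R=\{e_i-e_j\}_{i<j}$. In case (H) let $V=\mathbb R^n$ and $\mathcal R=\{e_i\pm e_j\}_{i<j}\cup\{e_i\}$. We will realize $\Delta$ as an alcove in $V$. Define periodic tent functions by

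$$\tau_c(r)=\sum_{j\in\mathbb Z}(c-|r-jb|)_+ .$$

For $\alpha=e_i\pm e_j$ put $g_\alpha=\tau_m$.

Translation by $-1\in\mathbb G_m$ divides $A[2]$ into eight pairs $\{p,p'\}$. Each pair lies over a point $j_p\in\{0,\frac12\}$ of the skeleton $\mathbb R/\mathbb Z$ of $A$. For $\alpha=e_i$ put

$$g_\alpha(r)=\sum_{\{p,p'\}}\big(\tau_{(m_p+m_{p'})/2}+\tau_{|m_p-m_{p'}|/2}\big)(r-j_pb).$$

Finally, let

$$F(\lambda)=\frac a2|\lambda|^2-\sum_{\alpha\in\mathcal R}\int_0^{\alpha(\lambda)}\!\!\int_0^{r}g_\alpha(r')\,dr'\,dr,\qquad \kappa=ab-hm^2-\frac12\sum_pm_p^2 .$$

The function $F$ is piecewise cubic.

**Theorem 0.2.** *In both cases $F$ is strictly convex, and $\kappa^{-1}\nabla F$ maps $b\Delta$ homeomorphically onto $\Delta$. Up to an additive constant,*

$$\Phi(u)=\max_{\lambda\in b\Delta}\Big(\langle\lambda,u\rangle-\frac{F(\lambda)}{\kappa}\Big).$$

The proof has two steps. First we bound the space of possible leading Fourier coefficients of sections of $kL$ in terms of the Hessian $F''$. Then we convert this bound into an inequality between two measures on $\Delta$. The constant $\kappa$ is a fixed multiple of the Beauville–Bogomolov square of $L$, and Riemann–Roch therefore shows that the two measures have the same total mass. So they are equal.

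The shape of $F$ was suggested by physics. It has the form of the prepotential of Intriligator, Morrison and Seiberg [IMS], for gauge theories whose moduli spaces are expected to be of the kind studied here [I]. Vanishing orders like ours occur for $\operatorname{Hilb}^n(\mathbb C^2)$ in work of Cavey [Ca], and for Coulomb branches in [GKO]. Li [Li2] relates the non-archimedean equation to optimal transport by means of a valuatively independent basis of sections. Our argument needs only upper bounds, and uses no such basis.

### 0.2. Organization of the paper

Section 1 describes the degenerations, their skeleta and the function $F$. In Section 2 we bound the leading coefficients. Section 3 contains the proof of Theorem 0.2, and Section 4 that of Theorem 0.1. In Section 5 we work out the generalized Kummer fourfold.

### 0.3. Notation

We write $R=\mathbb C[[t]]$ and $v$ for the valuation of $K$, with $|t|=e^{-1}$. A bar denotes reduction modulo $t$. We identify $V$ with its dual, so that $\alpha(\lambda)=\langle\alpha,\lambda\rangle$, and we put $r_+=\max(r,0)$. The integer $k$ always runs through the positive multiples of a fixed, sufficiently divisible integer.

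## 1. The degenerations and their skeleta

### 1.1. Sections as theta functions

In case (K) let $Q=V\cap\mathbb Z^{n+1}$ and $W=S_{n+1}$. In case (H) let $Q=\mathbb Z^n$, and let $W$ be the group of signed permutations. Let $P\supset Q$ be the dual lattice.

Put $Y=A\otimes Q$, and let $\mathcal M$ be the restriction to $Y$ of the exterior tensor power of $M$. Then $X$ is a crepant resolution of $Y/W$. Over the generic point of each singular stratum of codimension two, it is the minimal resolution of a transversal $A_1$-singularity.

Consequently, pull-back embeds $H^0(X,kL)$ in the space of $W$-invariant sections of $\mathcal M^k$ which vanish

* to order at least $km$ along $\{\alpha(x)=0\}$, for all $\alpha=e_i\pm e_j$ in $\mathcal R$;
* in case (H), to order at least $km_p$ along $\{x_i=p\}$, for all $i$ and all $p\in A[2]$.

The Beauville–Bogomolov square $q(L)$ equals $2\kappa$ in case (K) and $\kappa$ in case (H). The Riemann–Roch polynomials are $(n+1)\binom{q/2+n}{n}$ and $\binom{q/2+n+1}{n}$ respectively [Bri], [EGL]. In both cases this gives

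$$d_k:=h^0(X,kL)=\frac{[P:Q]^2}{|W|}\,\kappa^nk^{2n}+O(k^{2n-2}). \tag{1.1}$$

**Remark 1.1.** Suppose that $A$ is the product of an elliptic curve with good reduction and a Tate curve. The two factors are not isogenous, so every ample class on $K_n(A)$ has the form $M_X-m\delta$. A pencil of degree $n+1$ with sum zero on either factor defines a rational curve in $K_n(A)$. The degrees of $L$ on these curves are $a-(n+1)m$ and $b-(n+1)m$. Hence ampleness implies (0.1).

### 1.2. Uniformization

We recall the standard theory; see [BL], [FC, Ch. II] and [FRSS]. The class $L$ depends only on the numerical class of $M$, and all our statements are homogeneous in $L$. We may therefore assume that $M=M_0\otimes[-1]^*M_0$ for some $M_0$.

There are an elliptic curve $E$ over $R$, an extension $G$ of $E$ by $\mathbb G_m$, and a point $\gamma\in G(K)$, such that $A^{\rm an}=G^{\rm an}/\mathbb Z\gamma$. The valuation on $\mathbb G_m$ extends to a map $\operatorname{trop}\colon G^{\rm an}\to\mathbb R$. We put $\omega=\operatorname{trop}(\gamma)>0$.

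The pull-back of $M$ to $G^{\rm an}$ comes from a line bundle of degree $a$ on $E$, and so it carries a model metric. This is related to the canonical metric of $M$ by

$$-\log|\cdot|_{\rm can}=-\log|\cdot|_{\rm mod}+\frac{b}{2\omega}\operatorname{trop}^2 .$$

It follows that $Y$ is uniformized by $\mathbf G=G\otimes Q$, an extension of $\mathbf E=E\otimes Q$ by a torus with character lattice $P$. A section $s$ of $\mathcal M^k$ has a Fourier expansion

$$s=\sum_{\lambda\in k^{-1}P}s_\lambda ,$$

where $s_\lambda$ has weight $-k\lambda$. The coefficient $s_\lambda$ is a section, on the generic fibre, of a line bundle $\mathcal M_{k,\lambda}$ on the abelian scheme $\mathbf E$. For $s_\lambda\ne0$, let $v(s_\lambda)$ be its order along the special fibre, and let $\bar s_\lambda\neq0$ be the reduction of $t^{-v(s_\lambda)}s_\lambda$.

We describe numerical classes on $\bar{\mathbf E}$ by quadratic forms on $Q$. The class of $\bar{\mathcal M}_{k,\lambda}$ is $ka|\cdot|^2$, and the class of a fibre of $\alpha\colon\bar{\mathbf E}\to\bar E$ is $\alpha^2$. A line bundle with positive definite class $H$ has $[P:Q]\det H$ independent sections, where the determinant is taken in an orthonormal basis of $V$.

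Each $u\in V$ determines a point of the skeleton of $\mathbf G^{\rm an}$, with tropicalization $\omega u$. At this point

$$w_u(s):=-\log|s|_{\rm mod}=\min_\lambda\big(v(s_\lambda)-k\omega\langle\lambda,u\rangle\big), \tag{1.2}$$

and locally in $u$ only finitely many terms matter.

### 1.3. The skeleton

The affine Weyl group $\widetilde W=Q\rtimes W$ acts on $V$. It also acts on $\mathbf G$, where $\xi\in Q$ translates by $\gamma\otimes\xi$, and hence on $\mathbf E$. It is generated by the reflections in the *walls* $\alpha(u)=j$. Here $j\in\mathbb Z$ for $\alpha=e_i\pm e_{i'}$, and $j\in\frac12\mathbb Z$ for $\alpha=e_i$. A fundamental domain is the alcove

$$\Delta=\{u_1\le\dots\le u_{n+1}\le u_1+1\}\ \text{ in case (K)},\qquad \Delta=\{0\le u_1\le\dots\le u_n\le\tfrac12\}\ \text{ in case (H)}.$$

Let $s$ be $W$-invariant. Then $\widetilde W$ permutes its Fourier coefficients up to scalars, through its action on $\mathbf E$ and on the points $\lambda/b$. Moreover the function

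$$-\log|s|_{\rm can}(u)=\min_\lambda\Big(v(s_\lambda)-\frac{k\omega}{2b}|\lambda|^2+\frac{k\omega}{2b}|bu-\lambda|^2\Big) \tag{1.3}$$

is $\widetilde W$-invariant.

The essential skeleton of $Y$ is $V/Q$ [HN], and that of $X$ is its quotient $V/\widetilde W=\Delta$ [BM]. Let $\mu$ be the Lebesgue probability measure on $\Delta$, that is, the image of Haar measure on $V/Q$. For a family over a punctured disc, $\mu$ is the limit of the Calabi–Yau volume forms in the sense of [BJ], because these pull back to Haar measure on $Y$.

By [BFJ] and [BGJKM], there is a continuous semipositive metric $\|\cdot\|$ on $L$ whose normalized Monge–Ampère measure is $\mu$, and it is unique up to a constant. This is the *Calabi–Yau metric*. Over a dense Zariski open set, $L$ pulls back to $\mathcal M$. We may therefore define a continuous function $\Phi$ on $\Delta$ by

$$-\log\|s\|(u)=w_u(s)+k\omega\,\Phi(u),\qquad s\in H^0(X,kL). \tag{1.4}$$

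### 1.4. The cubic spline

**Lemma 1.2.** *The Hessian $F''$ is continuous and uniformly positive definite. The map $T=\kappa^{-1}\nabla F$ is a $C^1$-diffeomorphism of $V$, and $T(b\Delta)=\Delta$.*

*Proof.* We have

$$F''(\lambda)=a|\cdot|^2-\sum_{\alpha\in\mathcal R} g_\alpha(\alpha(\lambda))\,\alpha^2 .$$

The sum of $\alpha^2$ over the roots $e_i\pm e_j$ in $\mathcal R$ is $h|\cdot|^2$. By (0.1) we have $\tau_m\le m$ and $g_{e_i}\le\sum m_p$. Thus $F''\ge a-hm-\sum m_p>0$, and $T$ is a diffeomorphism.

Each $g_\alpha$ is even, so $F$ is $W$-invariant. The integral of $g_\alpha$ over a period is $m^2$ for $\alpha=e_i\pm e_j$, and $\frac12\sum m_p^2$ for $\alpha=e_i$. Hence

$$\nabla F(\lambda+b\xi)=\nabla F(\lambda)+\kappa\xi\qquad(\xi\in Q).$$

It follows that $x\mapsto T(bx)$ commutes with $\widetilde W$.

Let $\rho$ be the reflection in a wall. If $x$ lies on the wall, so does $T(bx)$. Otherwise strict convexity gives

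$$\langle T(bx)-\rho T(bx),\,x-\rho x\rangle>0,$$

so $x$ and $T(bx)$ lie on the same side of the wall. Therefore $x\mapsto T(bx)$ maps every alcove onto itself. ∎

Let $\nu$ be the measure on $b\Delta$ with density $\det F''/(\kappa^n\operatorname{vol}\Delta)$. By the lemma it is a probability measure, and $T_*\nu=\mu$.

## 2. Leading coefficients

### 2.1. Leading exponents

Let $0\ne s\in H^0(X,kL)$.

**Definition 2.1.** We call $\lambda$ a *leading exponent* of $s$ if it is the unique index attaining the minimum (1.2) for some interior point $u$ of $\Delta$.

**Lemma 2.2.** *Every leading exponent lies in $b\Delta$. For every $u\in\Delta$, the minimum (1.2) is attained by a leading exponent.*

*Proof.* Let $\lambda$ attain the minimum at an interior point $u$. Suppose that a wall, with reflection $\rho$, strictly separates $u$ from $\lambda/b$. Then $|b\rho u-\lambda|<|bu-\lambda|$. So (1.3) is smaller at $\rho u$ than at $u$, which contradicts its invariance.

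For the second assertion, take a general interior point $u'$ close to $u$. The minimizing index at $u'$ is unique. By local finiteness it also minimizes at $u$. ∎

### 2.2. Vanishing orders

To each wall $\alpha(u)=j$ we attach some divisors $D\subset\mathbf E$, each with two numbers $m_D',m_D''$. Let $\gamma_E\in E(R)$ be the image of $\gamma$.

* If $\alpha=e_i\pm e_{i'}$, we take the single divisor $D=\{\alpha(e)=j\gamma_E\}$, with $m_D'=m_D''=m$. We put $Z=\{g\in\mathbf G:\alpha(g)=j\gamma\}$.
* If $\alpha=e_i$, consider the eight solutions of $2g=2j\gamma$ in $G$. They form four orbits under $-1\in\mathbb G_m$, which lift the four pairs $\{p,p'\}$ with $j_p\equiv j \bmod \mathbb Z$. Each orbit lies over one point $c\in E(R)$. For each orbit we take $D=\{e\in\mathbf E:\alpha(e)=c\}$, with $m_D'=m_p$ and $m_D''=m_{p'}$. We let $Z\subset\mathbf G$ be the locus where $\alpha(g)$ is the lift of $p$ in that orbit.

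The four points $c$ have distinct reductions, because they differ by points of order two. In both cases the reflection in the wall fixes $D$ pointwise. By §1.1, the section $s$ vanishes to order at least $km_D'$ along $Z$. It vanishes to order at least $km_D''$ along the translate of $Z$ by $(-1)\otimes\alpha$, where $-1\in\mathbb G_m$.

**Proposition 2.3.** *Let $\lambda$ be a leading exponent of $s$, and let $D$ be attached to the wall $\alpha(u)=j$. Put $r=|\alpha(\lambda)-jb|$. Then*

$$\frac1k\operatorname{ord}_{\bar D}\bar s_\lambda\ \ge\ \Big(\frac{m_D'+m_D''}2-r\Big)_++\Big(\frac{|m_D'-m_D''|}2-r\Big)_+ .$$

*Proof.* We restrict $s$ to a surface transversal to $Z$ and count zeros in an annulus. Put $l=\operatorname{ord}_{\bar D}\bar s_\lambda$.

Choose an interior point $u$ of $\Delta$ at which $\lambda$ is the unique minimizing index. Write $u=u_0+\theta\alpha$, with $u_0$ on the wall and $\theta\ne0$. The reflection $\rho$ in the wall sends $u$ to $u_0-\theta\alpha$. By §1.3, the unique minimizing index at $\rho u$ is $\lambda'=b\rho(\lambda/b)$, and $\bar s_{\lambda'}$ also has order $l$ along $\bar D$. Note that $|\alpha(\lambda)-\alpha(\lambda')|=2r$.

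Extend $K$ to a complete algebraically closed field with value group $\mathbb R$. The locus $Z$ is a translate of $G\otimes\ker(\alpha|_Q)$. We can therefore choose $z\in Z$ with tropicalization $\omega u_0$, whose image in $\mathbf E$ reduces to a general point $\bar e$ of $\bar D$. Consider the map

$$G\longrightarrow\mathbf G,\qquad g\longmapsto z+g\otimes\alpha .$$

The induced curve in $\bar{\mathbf E}$ meets $\bar D$ transversally at $\bar e$, since multiplication by $|\alpha|^2$ on $\bar E$ is étale.

Let $\varepsilon$ be a formal parameter of $E$ at the origin. Over the open residue disc $|\varepsilon|<1$, trivialize the $\mathbb G_m$-torsor $G$ by an integral section through the identity, and call the fibre coordinate $y$. Trivialize the pull-back of $\mathcal M^k$ by a generator of its model. Then $s$ pulls back to

$$f(y,\varepsilon)=\sum_{\beta\in k^{-1}P}c_\beta\,y^{-k\alpha(\beta)}\,\sigma_\beta(\varepsilon).$$

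Here $v(c_\beta)=v(s_\beta)-k\omega\langle\beta,u_0\rangle$. The power series $\sigma_\beta$ has integral coefficients, and its reduction is the restriction of $\bar s_\beta$ to the curve. Since $\bar e$ is general, the coefficients of $\varepsilon^l$ in $\sigma_\lambda$ and in $\sigma_{\lambda'}$ are units.

Let $f_l(y)$ be the coefficient of $\varepsilon^l$ in $f$. On the circle $v(y)=\omega\theta$, the contribution of $\beta$ to $f_l$ has valuation at least $v(s_\beta)-k\omega\langle\beta,u\rangle$, with equality for $\beta=\lambda$. So $y^{-k\alpha(\lambda)}$ is the unique dominant monomial of $f_l$ on this circle. In the same way, $y^{-k\alpha(\lambda')}$ is the unique dominant monomial on the circle $v(y)=-\omega\theta$. By the theory of Newton polygons, $f_l$ has exactly $2kr$ zeros between the two circles.

On the other hand, $f$ has multiplicity at least $km_D'$ at $(1,0)$ and at least $km_D''$ at $(-1,0)$. Thus $f_l$ vanishes to order at least $km_D'-l$ at $y=1$, and at least $km_D''-l$ at $y=-1$. Both points lie between the circles, so

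$$(km_D'-l)_++(km_D''-l)_+\le2kr .$$

It follows that $l/k$ is at least each of the three numbers

$$0,\qquad \tfrac12(m_D'+m_D'')-r,\qquad\max(m_D',m_D'')-2r .$$

Their maximum is the asserted bound. ∎

### 2.3. Counting sections

**Proposition 2.4.** *Let $\Xi\subset b\Delta$ be compact. For each $k$, let $V_k\subset H^0(X,kL)$ be a subspace in which every nonzero element has a leading exponent in $\Xi$. Then*

$$\limsup_{k}\frac{\dim V_k}{d_k}\le\nu(\Xi).$$

*Proof.* For $\lambda\in b\Delta\cap k^{-1}P$, let $U_{k,\lambda}\subset H^0(\bar{\mathbf E},\bar{\mathcal M}_{k,\lambda})$ be the space of sections satisfying all the vanishing conditions of Proposition 2.3.

By the first two inequalities in (0.1), for each $\alpha$ at most one value of $j$ imposes a condition. Divisors attached to different roots have no common component. Comparing the proposition with the definition of $g_\alpha$, we see that $U_{k,\lambda}$ is the space of sections of a line bundle of class

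$$ka|\cdot|^2-k\sum_\alpha g_\alpha(\alpha(\lambda))\,\alpha^2+O(1)=kF''(\lambda)+O(1).$$

The error comes from rounding the vanishing orders. By Lemma 1.2 this class is positive definite for large $k$. Hence, uniformly in $\lambda$,

$$\dim U_{k,\lambda}=[P:Q]\,k^n\det F''(\lambda)+O(k^{n-1}).$$

The $R$-module $H^0(\mathbf E,\mathcal M_{k,\lambda})$ is free, with reduction $H^0(\bar{\mathbf E},\bar{\mathcal M}_{k,\lambda})$. Choose an $R$-linear map $\pi_\lambda$ from it to $R^{\dim U_{k,\lambda}}$ whose reduction is injective on $U_{k,\lambda}$, and extend $\pi_\lambda$ to be $K$-linear.

If $\lambda$ is a leading exponent of $s$, then $0\ne\bar s_\lambda\in U_{k,\lambda}$, and so $\pi_\lambda(s_\lambda)\ne0$. The linear map $s\mapsto(\pi_\lambda(s_\lambda))_{\lambda\in\Xi\cap k^{-1}P}$ is therefore injective on $V_k$. As $\Xi$ is compact, we obtain

$$\dim V_k\le k^{2n}\,\frac{[P:Q]}{\operatorname{covol}P}\int_\Xi\det F''\,d\lambda+o(k^{2n}).$$

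Now $\operatorname{covol}P=|W|\operatorname{vol}(\Delta)/[P:Q]$. Dividing by (1.1) gives the result. ∎

## 3. The Monge–Ampère equation

### 3.1. Graded norms

We write metrics additively, so that a metric $\phi$ on $L$ gives $\|s\|_\phi=|s|e^{-k\phi}$ on $kL$. We also write norms additively, as $N(s)=-\log\|s\|$.

A *graded norm* is a family of ultrametric norms $N$ on the spaces $H^0(X,kL)$ such that $N(ss')\ge N(s)+N(s')$. It is *bounded* if it differs by $O(k)$ from the sup norm of a continuous metric. Its Fubini–Study metrics

$$\operatorname{FS}_k(N)=\frac1k\sup_{0\ne s\in H^0(X,kL)}\big(\log|s|+N(s)\big)$$

are continuous and semipositive. Since $K$ is complete and discretely valued, any two norms on $H^0(X,kL)$ have a common orthogonal basis.

Let $\mathcal E$ be the Monge–Ampère energy, normalized by $\mathcal E(\phi+c)=\mathcal E(\phi)+c$. It is continuous under uniform convergence. We use three known facts.

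1. For continuous semipositive metrics, $\mathcal E(\phi)-\mathcal E(\phi')\ge\int(\phi-\phi')\operatorname{MA}(\phi)$, where $\operatorname{MA}$ is normalized to have mass one [BFJ], [BE].
2. If $N$ is the sup norm of a continuous semipositive metric $\phi$, then $\operatorname{FS}_k(N)\to\phi$ uniformly [BE].
3. (Reboulet [Re].) Let $N,N'$ be bounded graded norms, and for each $k$ let $(s_i)$ be a common orthogonal basis of $H^0(X,kL)$. Then

$$\lim_k\frac1{kd_k}\sum_i\big(N(s_i)-N'(s_i)\big)=\lim_k\big(\mathcal E(\operatorname{FS}_kN)-\mathcal E(\operatorname{FS}_kN')\big).$$

### 3.2. A comparison of measures

For the Calabi–Yau potential $\Phi$, put

$$\Phi^*(\lambda)=\max_{u\in\Delta}\big(\langle\lambda,u\rangle-\Phi(u)\big).$$

This is a convex Lipschitz function on $V$. Wherever it is differentiable, the maximum is attained at the single point $\nabla\Phi^*(\lambda)$.

**Proposition 3.1.** *We have $(\nabla\Phi^*)_*\nu=\mu$.*

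*Proof.* Let $\phi$ be the Calabi–Yau metric and $N$ its sup norm on $X^{\rm an}$. Fix a nonempty compact set $C\subset\Delta$ and a number $\eta>0$. Define

$$N'(s)=\min\Big(N(s),\ \min_{u\in C}\big(w_u(s)+k\omega\Phi(u)\big)-k\omega\eta\Big).$$

This is the sup norm for the weight $\phi-\omega\eta\mathbf 1_C$. It is thus a graded norm, and it is bounded because $N-k\omega\eta\le N'\le N$.

We have $\operatorname{FS}_k(N')\le\phi-\omega\eta\mathbf 1_C$. By fact (1),

$$\mathcal E(\phi)-\mathcal E(\operatorname{FS}_kN')\ge\omega\eta\,\mu(C).$$

Take a common orthogonal basis $(s_i)$ for $N$ and $N'$ in degree $k$. Let $V_k$ be the span of those $s_i$ with $N'(s_i)<N(s_i)$. Each of them contributes at most $k\omega\eta$ to the sum in fact (3), and the others contribute zero. Facts (2) and (3) now give

$$\liminf_k\frac{\dim V_k}{d_k}\ge\mu(C). \tag{3.1}$$

By orthogonality, every nonzero $s\in V_k$ satisfies $N'(s)<N(s)$. So there is a point $u\in C$ with

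$$w_u(s)+k\omega\Phi(u)-k\omega\eta<N(s).$$

By Lemma 2.2, $w_u(s)=v(s_\lambda)-k\omega\langle\lambda,u\rangle$ for some leading exponent $\lambda\in b\Delta$. On the other hand, (1.2) and (1.4), applied at a point where $\Phi^*(\lambda)$ is attained, give

$$N(s)\le v(s_\lambda)-k\omega\Phi^*(\lambda).$$

Hence $\lambda$ belongs to the compact set

$$\Xi_\eta=\big\{\lambda\in b\Delta:\ \Phi^*(\lambda)\le\langle\lambda,u\rangle-\Phi(u)+\eta\ \text{ for some }u\in C\big\}.$$

Proposition 2.4 and (3.1) show that $\mu(C)\le\nu(\Xi_\eta)$.

Let $\eta$ tend to zero. The intersection of the sets $\Xi_\eta$ consists of those $\lambda$ for which $\Phi^*(\lambda)$ is attained in $C$. Up to a set of Lebesgue measure zero, this is the preimage of $C$ under $\nabla\Phi^*$. Thus

$$\mu(C)\le\big((\nabla\Phi^*)_*\nu\big)(C)$$

for every compact set $C$. Both measures are probability measures, so they are equal. ∎

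### 3.3. Proof of Theorem 0.2

The assertions about $F$ are Lemma 1.2.

The maps $\nabla\Phi^*$ and $T=\nabla(F/\kappa)$ are gradients of convex functions, and both send the absolutely continuous measure $\nu$ to $\mu$. By Brenier's uniqueness theorem [Bre], they agree $\nu$-almost everywhere. The density of $\nu$ is positive, so $\Phi^*=F/\kappa+c$ on $b\Delta$ for some constant $c$.

In particular $\Phi^*$ is differentiable at every interior point $\lambda$ of $b\Delta$, and the maximum defining it is attained at $T(\lambda)$. Therefore

$$\Phi(T\lambda)=\langle\lambda,T\lambda\rangle-\frac{F(\lambda)}\kappa-c=\max_{\lambda'\in b\Delta}\Big(\langle\lambda',T\lambda\rangle-\frac{F(\lambda')}\kappa\Big)-c .$$

These points $T\lambda$ fill the interior of $\Delta$. The formula extends to the boundary by continuity. ∎

## 4. Optimal transport on a flat torus

In this section we are in case (K), so $h=n+1$. We extend the coordinates of $u\in\Delta$ and of $\lambda\in b\Delta$ to all integer indices by

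$$u_{i+h}=u_i+1,\qquad \lambda_{i+h}=\lambda_i+b .$$

Both sequences are nondecreasing. The barycentric coordinates of $u$ are $p_i=u_{i+1}-u_i$. Note that $\det B=\kappa/h$.

### 4.1. A power diagram

Given $\lambda\in b\Delta$, define numbers $\ell_j$ by $\ell_0=0$ and $\ell_j-\ell_{j-1}=\lambda_j$. Since $\ell_{j+h}-\ell_j=jb$, the weights

$$c_j=\ell_j+\frac{b\,j(h-j)}{2h}$$

are periodic modulo $h$. The *power cell* of $z_i$ is the set of $\zeta\in\Theta$ at which $\frac12\operatorname{dist}(\zeta,z_j)^2+c_j$ is minimal for $j=i$.

**Lemma 4.1.** *If $u=T(\lambda)$, then the power cell of $z_i$ has Haar measure $p_i$.*

*Proof.* We work on the universal cover $\mathbb R^2$, with the sites $(j,r)\in\mathbb Z^2$, and compute the area of the cell of $(i,0)$. Use the coordinates $(x,y)=B\zeta-(b/2,0)$. In these coordinates $\Theta$ has area $h\det B=\kappa$. We have

$$\tfrac12|\zeta-(j,r)|_B^2+c_j=\tfrac12|\zeta|_B^2+\big(\ell_j-j(x-mr)\big)+\tfrac a2r^2-ry .$$

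Put $\vartheta(x)=\max_j(jx-\ell_j)$. This maximum is attained at $j$ exactly when $\lambda_j\le x\le\lambda_{j+1}$, so $\vartheta''=\sum_{j\in\mathbb Z}\delta_{\lambda_j}$. After minimizing over $j$, it remains to minimize the sequence

$$r\longmapsto-\vartheta(x-mr)+\tfrac a2r^2-ry .$$

Its second difference at $r$ is $\varrho(x-mr)$, where

$$\varrho(x)=a-\sum_{j=1}^h\tau_m(x-\lambda_j)\ \ge\ a-hm>0 .$$

The sequence is therefore convex. Its minimum is at $r=0$ exactly when $y$ lies in a certain interval of length $\varrho(x)$. So the cell of $(i,0)$ has area $\int_{\lambda_i}^{\lambda_{i+1}}\varrho(x)\,dx$.

A primitive of $\varrho$ is

$$\Pi(x)=ax-\sum_{j=1}^h\int_0^{x-\lambda_j}\tau_m .$$

By the definition of $F$, the $i$-th coordinate of $\nabla F(\lambda)$ is $\Pi(\lambda_i)$. Also $\Pi(x+b)=\Pi(x)+\kappa$. Hence $\Pi(\lambda_i)=\kappa u_i$ for all $i\in\mathbb Z$, and the area of the cell is $\kappa p_i$. ∎

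### 4.2. Proof of Theorem 0.1

We use the standard duality for power diagrams [AHA]. Put

$$\Psi(p)=\tfrac12\mathcal W\Big(\mathrm{Haar},\sum_i p_i\delta_{z_i}\Big)^2 ,$$

a continuous convex function on the simplex. For any weights $(c_i)$ and any $p'$, every transport plan gives

$$\Psi(p')\ge\int_\Theta\min_i\big(\tfrac12\operatorname{dist}(\zeta,z_i)^2+c_i\big)\,d\mathrm{Haar}(\zeta)-\sum_ip_i'c_i .$$

Equality holds if the power cells have masses $p'_i$, as one sees by sending each cell to its site. By Lemma 4.1, the vector $-c$ is therefore a subgradient of $\Psi$ at $u=T(\lambda)$. Thus $d\Psi=-\sum c_i\,dp_i$ almost everywhere.

By Theorem 0.2, $d\Phi=\sum_{i=1}^h\lambda_i\,du_i$. Summation by parts, with $\ell_h=\ell_0$ and $du_{h+1}=du_1$, gives

$$d\Phi=-\sum_{i=1}^h\ell_i\,dp_i=d\Psi+\frac b{2h}\sum_{i=1}^hi(h-i)\,dp_i .$$

Integrating this identity proves the theorem. ∎

**Remark 4.2.** The matrix $B$ is positive definite whenever $q(L)>0$. The formula of Theorem 0.1 therefore makes sense for every ample class. We expect it to hold without (0.1), but we have not proved this. The argument above would require further vanishing conditions in Proposition 2.3.

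## 5. Example

Let $X=K_2(A)$, and assume that $3m<a$ and $3m<b$. The skeleton is a triangle. On $b\Delta$ we use the coordinates $r_i=\lambda_{i+1}-\lambda_i$, $i\in\mathbb Z/3$, whose sum is $b$. Put

$$U(r)=\tfrac12(m-r)_+^2-\tfrac12(m-b+r)_+^2 .$$

Integrating $\varrho$ as in Lemma 4.1, we find that $T$ is given by

$$(ab-3m^2)\,p_i=a\,r_i-m^2+2U(r_i)-U(r_{i-1})-U(r_{i+1}).$$

The six lines $r_i=m$ and $r_i=b-m$ cut the triangle into ten chambers: a central triangle, three strips along the sides, and two triangles at each corner. On each chamber $F$ is a polynomial of degree at most three. Its third derivative jumps across the six lines, so $\Phi$ is of class $C^{2,1}$ but not $C^3$.

The map $T$ identifies the Hessian metric $\Phi''$ on $\Delta$ with the metric $F''/\kappa$ on $b\Delta$. On the central chamber $F''=a|d\lambda|^2$, which is flat. On the chamber $r_1,r_2<m<r_1+r_2$ we have

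$$F''=\Big(\frac{2a}3-m+r_1\Big)dr_1^2+\frac{2a}3\,dr_1dr_2+\Big(\frac{2a}3-m+r_2\Big)dr_2^2 .$$

The Gauss curvature of this metric is $a/(12J^2)>0$, where $J$ is its determinant in the coordinates $r_1,r_2$.

For the flat orbifold $Y/W$, which corresponds to $m=0$, the skeleton is a flat equilateral triangle. The Hilbert–Chow resolution leaves the triangle unchanged as a topological space, but gives it positive curvature on an open set near each corner.
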